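\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Summability in Carleman ultraholomorphic classes\\ by means of translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{center}
{\bf Abstract}
\end{center}
A short proof is given of the theorem of A. Lastra, S. Malek and J. Sanz which identifies $\M$-summability in a direction, for a strongly regular sequence $\M$, with summability by any of the associated kernels. The divergent series is approximated by the convergent Taylor series of its sum at points tending to the vertex of the sector. Cauchy's formula bounds their Borel transforms uniformly, and Vitali's theorem concludes. No theory of the analytic Borel transform is needed, and the uniqueness of the sum is obtained instead of being assumed.

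}

\bigskip

\section{Introduction}

Our purpose is to give an elementary proof of the main result of A. Lastra, S. Malek and J. Sanz in~\cite{LMS} (Theorem 3.18 there), which characterizes the series that are summable in a Carleman ultraholomorphic class and reconstructs their sums.

Let $\M=(M_n)_{n\in\N_0}$ be a strongly regular sequence in the sense of V. Thilliez~\cite{Thilliez}. A series $\hat f=\sum a_nz^n$ is $\M$-summable in a direction if it is the asymptotic expansion, with remainders of size $M_n|z|^n$, of a function $f$ holomorphic in a sector around that direction whose opening exceeds a critical value $\pi\omega(\M)$. A kernel is, roughly, a function $e$ whose moments $m(n)$ are comparable to $M_n$ and for which $E(z)=\sum z^n/m(n)$ is small outside a sector. The theorem asserts that $f$ exists if, and only if, $g(u)=\sum a_nu^n/m(n)$ converges and extends to a sector with suitable growth, and that $f$ is then a Laplace-like transform $T_eg$ of $g$. For Borel's method this goes back to G. N. Watson~\cite{Watson}, whose result was sharpened by F. Nevanlinna~\cite{Nevanlinna} and A. D. Sokal~\cite{Sokal}. For Gevrey sequences it belongs to the $k$-summability theory of J.-P. Ramis~\cite{Ramis}, extended to general kernels by W. Balser~\cite[Chapters 5 and 6]{Balser}.

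The difficult half is the passage from $f$ to $g$. In~\cite{LMS}, following Balser, an analytic Borel operator is defined by a contour integral and its growth is studied. An inversion formula is proved next, and is used to find the transforms of the monomials. The transform of the $n$-th remainder of $f$ is then estimated on a path whose radius depends on $n$ and on the variable. Finally, the sum is identified through a quasianalyticity theorem of J. Sanz~\cite{SanzFlat}, which rests on a result of B. I. Korenbljum~\cite{Korenbljum}. Later accounts of the theory~\cite{SanzSurvey,JKLS} are built on the same operators. More recently, A. Kiro~\cite{Kiro} has obtained theorems of Nevanlinna type for a wide family of moment methods, using regularity assumptions on the moment function and almost holomorphic extensions.

We replace those steps by one observation. For small $\ep>0$ the translate $f(\ep+z)$ has a \emph{convergent} Taylor series. If $\Gamma$ is the boundary of a fixed sector in which $f$ is holomorphic, the Borel transform of this series is
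$$
g_\ep(u)=\sum_{n=0}^\infty\frac{f^{(n)}(\ep)}{n!\,m(n)}\,u^n
=\frac1{2\pi i}\int_\Gamma E\Big(\frac{u}{w-\ep}\Big)\frac{f(w)}{w-\ep}\,dw .
$$
The series shows that $g_\ep\to g$ in a disc as $\ep\to0$, and the integral bounds $g_\ep$ in a sector independently of $\ep$. So, $g$ extends to that sector by Vitali's theorem. The formula $f=T_eg$, and with it the uniqueness of $f$, is the limit of the corresponding formula for convergent series, which is termwise integration. The path $\Gamma$ is never moved.

Summing a convergent series by putting $E$ in the place of the geometric series in Cauchy's formula is a classical idea of \'E. Borel and G. Mittag-Leffler, see G. H. Hardy~\cite[Chapter VIII]{Hardy}. What we add is the translation and the passage to the limit, which we have not found in the literature on this subject. The auxiliary Lemmas~\ref{lemmW} and~\ref{lemmmoments} and the easy half of the theorem, Proposition~\ref{propLaplace}, are known, and we prove them by the usual estimates so as to depend only on basic complex analysis.

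Section~\ref{sectprelim} fixes the notation. Section~\ref{sectsumm} contains the argument just described (Proposition~\ref{propBorel}) and the main result, Theorem~\ref{theomain}. We also point out there that one implication in the statement in~\cite{LMS} presupposes that some kernel exists. When $\omega(\M)\ge2$ kernels are defined through a ramification, and Section~\ref{sectlarge} reduces this case to the previous one.

\section{Preliminaries}\label{sectprelim}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. On the Riemann surface of the logarithm we consider the sectors
$$
S(d,\alpha)=\{z:|\arg z-d|<\alpha\pi/2\},\quad S(d,\alpha,r)=\{z\in S(d,\alpha):|z|<r\},\quad S_\alpha=S(0,\alpha).
$$
Those with $\alpha<2$ are regarded as subsets of $\C$. A sectorial region $G(d,\alpha)$ is a subdomain of $S(d,\alpha)$ that contains some $S(d,\beta,r)$ for each $\beta<\alpha$.

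The letters $C,A,k$ denote positive constants which may change from one occurrence to the next. They never depend on the index $n$, on the variables or on the parameter $\ep$. We abbreviate $x_n\le CA^ny_n$ to $x_n\lesssim y_n$, and call two sequences \emph{equivalent} if $x_n\lesssim y_n\lesssim x_n$.

\subsection{Strongly regular sequences}

\begin{defi}[\cite{Thilliez}]
Let $\M=(M_n)_{n\in\N_0}$ be a sequence of positive numbers with $M_0=1$, and put $\nu_n=M_{n+1}/M_n$. It is \emph{strongly regular} if, for some $H,B\ge1$ and all $n,p\in\N_0$,
$$
\text{(lc)}\ \ \nu_n\le\nu_{n+1},\qquad
\text{(mg)}\ \ M_{n+p}\le H^{n+p}M_nM_p,\qquad
\text{(snq)}\ \ \sum_{j\ge n}\frac1{(j+1)\nu_j}\le\frac B{\nu_n}.
$$
\end{defi}

From now on $\M$ is such a sequence. Then $\nu_n\to\infty$, and this is the only use our proof makes of (snq). We put
$$
\omega=\omega(\M)=\liminf_{n\to\infty}\frac{\log\nu_n}{\log n},\qquad
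W(t)=W_\M(t)=\sup_{n\in\N_0}\frac{t^n}{M_n}\quad(t\ge0).
$$
One has $0<\omega<\infty$ (see~\cite{SanzFlat}), and $W$ is finite, nondecreasing and at least $1$. In the notation of~\cite{LMS}, $W(t)=\exp M(t)=1/h_\M(1/t)$. The next facts are standard, see~\cite{Komatsu,Thilliez}.

\begin{lemm}\label{lemmW}
\begin{itemize}
\item[(i)] $M_n=\sup_{t>0}t^n/W(t)$ for $n\in\N_0$.
\item[(ii)] For every $\sigma>0$ there is $\rho>0$ such that $W(t)^\sigma\le W(\rho t)$ for $t\ge0$.
\item[(iii)] For every $K>0$ one has $\int_0^\infty t^{n-1}W(Kt)^{-1}\,dt\lesssim M_n$ for $n\in\N$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) We have $W(t)\ge t^n/M_n$, with equality for $t=\nu_n$ by (lc).

(ii) By (mg), $(t^n/M_n)^2\le(Ht)^{2n}/M_{2n}$, so $W(t)^2\le W(Ht)$. Iterate, and use $W\ge1$.

(iii) Using $W\ge1$ on $(0,1)$ and $W(Kt)\ge(Kt)^{n+1}/M_{n+1}$ on $(1,\infty)$, we bound the integral by $1+K^{-n-1}M_{n+1}$. Now $M_1^n\le M_n$ by (lc), and $M_{n+1}\lesssim M_n$ by (mg).
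\end{proof}

For $s>0$ the sequence $\M^{1/s}=(M_n^{1/s})_{n\in\N_0}$ is again strongly regular~\cite[Lemma 1.3.4]{Thilliez}; the properties we use, namely (lc), (mg) and $\nu_n\to\infty$, are obviously inherited. Its index is $\omega/s$, and $W_{\M^{1/s}}(t)=W(t^s)^{1/s}$. By Lemma~\ref{lemmW}(ii) there are $k_1,k_2>0$ with
\begin{equation}\label{eqpowers}
W(k_1t^s)\le W_{\M^{1/s}}(t)\le W(k_2t^s),\qquad t\ge0.
\end{equation}

\subsection{Asymptotic expansions}

Let $f$ be holomorphic in a sectorial region $G$, and let $\hat f=\sum_{n\ge0}a_nz^n\in\C[[z]]$. We write $f\sim_\M\hat f$ in $G$ if, on every bounded sector $T$ whose closure (without the vertex) lies in $G$,
\begin{equation}\label{eqasymp}
\Big|f(z)-\sum_{p<n}a_pz^p\Big|\lesssim M_n|z|^n,\qquad z\in T,\ n\in\N,
\end{equation}
with constants depending on $T$.

\section{$\M$-summability}\label{sectsumm}

We begin with the definitions from~\cite{LMS}, written in terms of $W$.

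\begin{defi}\label{defisumm}
A series $\hat f$ is \emph{$\M$-summable in direction $d\in\R$} if $f\sim_\M\hat f$ for some function $f$ holomorphic in a sectorial region $G(d,\gamma)$ with $\gamma>\omega$.
\end{defi}

\begin{defi}\label{defikernel}
If $\omega<2$, a \emph{kernel for $\M$-summability} is a function $e$ with these properties:
\begin{itemize}
\item[(K1)] $e$ is holomorphic in $S_\omega$ and positive on $(0,\infty)$, and each point of $S_\omega$ has a neighborhood $U$ with $\int_0^1\sup_{z\in U}|e(tz)|\,dt/t<\infty$.
\item[(K2)] For each $\beta\in(0,\omega)$, an estimate $|e(z)|\le C/W(k|z|)$ holds in $S_\beta$.
\item[(K3)] With $m(\lambda)=\int_0^\infty t^{\lambda-1}e(t)\,dt$ for $\lambda\ge0$, the function $E(z)=\sum_{n\ge0}z^n/m(n)$ is entire and $|E(z)|\le CW(k|z|)$ in $\C$.
\item[(K4)] Each point of $S(\pi,2-\omega)$ has a neighborhood $U$ with $\int_1^\infty\sup_{z\in U}|E(tz)|\,dt/t<\infty$.
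\end{itemize}
If $\omega\ge2$, a kernel is a function $e(z)=\tilde e(z^{1/s})/s$, where $s>\omega/2$ is a real number and $\tilde e$ is a kernel for $\M^{1/s}$-summability. Its moments $m(\lambda)$ are defined by the same formula.
\end{defi}

\begin{rema}\label{remakernel}
(i) Conditions (K1) and (K2) also hold when $\omega\ge2$, by a change of variable and~\eqref{eqpowers}.

(ii) In this section we only need the following consequence of (K4):
\begin{itemize}
\item[(K4$'$)] $E$ is bounded in $\{\theta\le|\arg z|\le\pi\}$ for each $\theta\in(\pi\omega/2,\pi)$.
\end{itemize}
Indeed, given a point and its neighborhood $U$, take a smaller neighborhood $V$ and $\eta>1$ such that $z/\tau\in U$ for $z\in V$ and $1\le\tau\le\eta$. For $z\in V$ and $t\ge1$ we get $|E(tz)|\log\eta\le\int_t^{\eta t}\sup_{w\in U}|E(\tau w)|\,d\tau/\tau\le C$. Finitely many sets $V$ cover the arc $|z|=1$, $\theta\le|\arg z|\le\pi$.
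\end{rema}

\begin{lemm}\label{lemmmoments}
If $e$ satisfies {\rm(K1)--(K3)}, then $(m(n))_{n\in\N_0}$ is equivalent to $\M$.
\end{lemm}

\begin{proof}
By (K2) and Lemma~\ref{lemmW}(iii), $m(n)\lesssim M_n$. By (K3), Cauchy's inequality and Lemma~\ref{lemmW}(i), $1/m(n)\le C\inf_{t>0}W(kt)/t^n=Ck^n/M_n$.
\end{proof}

\begin{defi}\label{defiTe}
A series $\hat f=\sum a_nz^n$ is \emph{$T_e$-summable in direction $d$} if its formal Borel transform $g(u)=\hat T_e^-\hat f(u):=\sum a_nu^n/m(n)$ converges in a disc and extends holomorphically to some sector $S(d,\alpha)$, where it has \emph{$\M$-growth}: $|g(u)|\le CW(k|u|)$.
\end{defi}

In~\cite{LMS} the growth is required on proper subsectors and is measured with the sequence of moments. This is the same condition, since $\alpha$ may be decreased and the moments are equivalent to $\M$ (for $\omega\ge2$, see Proposition~\ref{proplarge}). A rotation reduces everything to $d=0$, so we work in that direction. We first deal with the Laplace transform.

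\begin{prop}\label{propLaplace}
Let $e$ satisfy {\rm(K1)} and {\rm(K2)}, and let $\alpha,K>0$ and $\beta\in(0,\omega)$. There is $r>0$ such that, for every $g$ holomorphic in $S_\alpha$ with $|g(u)|\le CW(K|u|)$, the following hold:
\begin{itemize}
\item[(i)] The integral
$$
T_eg(z)=\int_0^\infty e(\lambda t)\,g(\lambda zt)\,\frac{dt}t,\qquad\text{where }\lambda\in S_\beta\text{ and }\lambda z\in S_\alpha,
$$
does not depend on $\lambda$ and defines a holomorphic function in $S(0,\alpha+\beta,r)$.
\item[(ii)] If $g$ is the continuation of a convergent series $\sum b_nu^n$, then $T_eg\sim_\M\sum m(n)b_nz^n$ in $S(0,\alpha+\beta,r)$.
\end{itemize}
\end{prop}

The substitution $u=\lambda zt$ shows that $T_eg(z)=\int e(u/z)g(u)\,du/u$ along a ray, which is the $e$-Laplace transform of~\cite{LMS}.

\begin{proof}
(i) By (K2) and Lemma~\ref{lemmW}(ii) there is $K_1>0$ with $|e(v)|\le C/W(K_1|v|)^2$ in $S_\beta$. Put $r=K_1/K$. Then
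\begin{equation}\label{eqdomin}
|e(v)|\,W(K|zv|)\le\frac{C}{W(K_1|v|)},\qquad v\in S_\beta,\ |z|<r.
\end{equation}
By (K1) near $t=0$ and~\eqref{eqdomin} near $t=\infty$, the integral converges locally uniformly, so it is holomorphic in $(\lambda,z)$. For fixed $z\in S(0,\alpha+\beta,r)$ the admissible $\lambda$ form a nonempty sector, and the integral does not change when $\lambda$ is multiplied by a positive number. A holomorphic function which is constant on rays is constant.

(ii) We have $T_e(u^p)=m(p)z^p$: take $\lambda=1$ for $z>0$, and continue analytically. Choose $\rho>0$ with $|b_p|\le C\rho^{-p}$ for all $p$. Then
$$
\Big|g(u)-\sum_{p<n}b_pu^p\Big|\le C\,(2|u|/\rho)^n\,W(K|u|),\qquad u\in S_\alpha,\ n\in\N.
$$
For $|u|\le\rho/2$ this follows by summing the tail of the series, and for $|u|>\rho/2$ from the bounds for $g$ and $|b_pu^p|\le C2^{-p}(2|u|/\rho)^n$. Applying $T_e$ with $|\lambda|=1$, and using~\eqref{eqdomin} and Lemma~\ref{lemmW}(iii), we obtain
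\[
\Big|T_eg(z)-\sum_{p<n}m(p)b_pz^p\Big|\le C\,(2|z|/\rho)^n\int_0^\infty\frac{t^{n-1}}{W(K_1t)}\,dt\lesssim M_n|z|^n.\qedhere
\]
\end{proof}

We come to the converse, which is the core of the paper.

\begin{prop}\label{propBorel}
Let $\omega<2$, and let $e$ satisfy {\rm(K1)--(K3)} and {\rm(K4$'$)}. If $f\sim_\M\hat f$ in $G(0,\gamma)$ with $\gamma>\omega$, then $\hat f$ is $T_e$-summable in direction $0$, and $g=\hat T_e^-\hat f$ satisfies $T_eg(x)=f(x)$ for all small $x>0$.
\end{prop}

\begin{proof}
The statement is clear for constants, so we may suppose that $a_0=0$. Fix $\theta$ with $\pi\omega/2<\theta<\pi\min\{1,\gamma/2\}$, and $r_0>0$ such that~\eqref{eqasymp} holds in
$$
\Delta=\{w:0<|w|\le r_0,\ |\arg w|\le\theta\}\subset G(0,\gamma).
$$
In particular, $|f(w)|\le C|w|$ in $\Delta$. Let $\Gamma$ be the positively oriented boundary of $\Delta$, formed by two segments and an arc. Put $c=\frac12\sin\theta$, and fix $\alpha>0$ with $\theta':=\theta-\alpha\pi/2>\pi\omega/2$. For $0<\ep<r_0/2$ define
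$$
a_n(\ep)=\frac{f^{(n)}(\ep)}{n!},\qquad g_\ep(u)=\sum_{n=0}^\infty\frac{a_n(\ep)}{m(n)}\,u^n.
$$

\emph{Step 1: a bound in $S_\alpha$.} Insert Cauchy's formula $a_n(\ep)=\frac1{2\pi i}\int_\Gamma f(w)(w-\ep)^{-n-1}dw$ in this series. Since $E$ is entire, so is $g_\ep$, and
$$
g_\ep(u)=\frac1{2\pi i}\int_\Gamma E\Big(\frac u{w-\ep}\Big)\frac{f(w)}{w-\ep}\,dw,\qquad u\in\C.
$$
On $\Gamma$ we have $|w-\ep|\ge c|w|$, hence $|f(w)/(w-\ep)|\le C$. Let $u\in S_\alpha$. On the two segments $\theta\le|\arg(w-\ep)|\le\pi$, so $u/(w-\ep)$ lies in $\{\theta'\le|\arg z|\le\pi\}$, where $E$ is bounded by (K4$'$). On the arc $|w-\ep|\ge r_0/2$, and we use (K3). Thus, with $C$ and $K$ independent of $\ep$,
\begin{equation}\label{equniform}
|g_\ep(u)|\le CW(K|u|),\qquad u\in S_\alpha.
\end{equation}

\emph{Step 2: convergence in a disc.} The $n$-th Taylor coefficient at $\ep$ of $f(w)-\sum_{p\le n}a_pw^p$ is $a_n(\ep)-a_n$, and the disc $|w-\ep|\le c\ep$ lies in $\Delta$. By Cauchy's inequality, \eqref{eqasymp}, (mg) and Lemma~\ref{lemmmoments},
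$$
|a_n(\ep)-a_n|\lesssim\frac{M_{n+1}(2\ep)^{n+1}}{(c\ep)^n}\lesssim\ep\,m(n),\qquad n\in\N_0.
$$
So, in a disc around $0$ independent of $\ep$, the series $g$ converges and $|g-g_\ep|\le C\ep$.

\emph{Step 3: passage to the limit.} By~\eqref{equniform} the functions $g_\ep$ are locally uniformly bounded in $S_\alpha$, and by Step 2 they converge to $g$ in an open subset of $S_\alpha$ as $\ep\to0$. By Vitali's theorem they converge in all of $S_\alpha$ to a holomorphic extension of $g$, which also satisfies~\eqref{equniform}. Hence $\hat f$ is $T_e$-summable.

Since $e$ is positive and $\sum|a_n(\ep)|x^n<\infty$ for $0<x<c\ep$, termwise integration gives, for these $x$,
$$
\int_0^\infty e(t)\,g_\ep(xt)\,\frac{dt}t=\sum_{n=0}^\infty a_n(\ep)x^n=f(\ep+x).
$$
By~\eqref{equniform} and Proposition~\ref{propLaplace}(i), the first and last members are analytic in $x$ on the interval $0<x<\min\{r,r_0/2\}$, which does not depend on $\ep$. So they agree on it. Letting $\ep\to0$ we get $T_eg(x)=f(x)$ there, the convergence being dominated by~\eqref{equniform}, \eqref{eqdomin} and (K1).
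\end{proof}

\begin{theo}[Lastra, Malek and Sanz]\label{theomain}
Let $\M$ be strongly regular, $d\in\R$ and $\hat f\in\C[[z]]$, and let $e$ be any kernel for $\M$-summability. Then $\hat f$ is $\M$-summable in direction $d$ if, and only if, it is $T_e$-summable in direction $d$. In this case the function $f$ in Definition~\ref{defisumm}, called the $\M$-sum $\mathcal S_{\M,d}\hat f$, is unique, and
$$
\mathcal S_{\M,d}\hat f=T_e(\hat T_e^-\hat f),
$$
both assertions being understood up to analytic continuation. In particular, whenever $\M$ admits a kernel, the following are equivalent:
\begin{itemize}
\item[(i)] $\hat f$ is $\M$-summable in direction $d$.
\item[(ii)] $\hat f$ is $T_e$-summable in direction $d$ for every kernel $e$.
\item[(iii)] $\hat f$ is $T_e$-summable in direction $d$ for some kernel $e$.
\end{itemize}
\end{theo}

\begin{proof}
Let $d=0$ and $g=\hat T_e^-\hat f$. If $g$ converges and extends to $S_\alpha$ with $\M$-growth, choose $\beta\in(0,\omega)$ with $\alpha+\beta>\omega$. By Proposition~\ref{propLaplace}(ii), $T_eg\sim_\M\hat f$ in $S(0,\alpha+\beta,r)$, so $\hat f$ is $\M$-summable.

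Conversely, let $f$ be as in Definition~\ref{defisumm}. By Proposition~\ref{propBorel} if $\omega<2$, and by Proposition~\ref{proplarge} below if $\omega\ge2$, the series is $T_e$-summable and $f=T_eg$ on an interval $(0,x_0)$. By the identity theorem $f$ is a continuation of $T_eg$, which depends only on $\hat f$ and $e$.
\end{proof}

\begin{rema}
Kernels exist when $\M$ admits a nonzero proximate order, see~\cite[Section 4]{LMS} and~\cite{JKLS}. That is a separate result, which we neither use nor reprove. Not every strongly regular sequence has this property, as J. Jim\'enez-Garrido, J. Sanz and G. Schindl~\cite{JSS} have shown.

The existence of a kernel is tacit in the implication (ii)$\Rightarrow$(iii) in~\cite{LMS}, and it cannot be dispensed with. Let $\nu_0=1$ and $\nu_n=\nu_{n-1}(1+1/n)^{\sigma_n}$, where $\sigma_n\in\{1,2\}$ is constant on blocks so long that $\log\nu_n/\log n$ has lower limit $1$ and upper limit $2$. Since $\nu_n/(n+1)$ is nondecreasing and $\nu_n/(n+1)^2$ is nonincreasing, $\M$ is strongly regular (with $B=2$ and $H=4$), and $\omega=1$. Along a subsequence, $\log W(\nu_n)\le n\log\nu_n\le\nu_n^{1/2+o(1)}$. If there were a kernel, we would have $\log|E(z)|\le|z|^{3/5}$ on a sequence of circles tending to infinity, and $E$ would be bounded outside $S_{3/2}$. As $3/5<2/3$, the Phragm\'en--Lindel\"of principle would make $E$ bounded, hence constant, which is absurd. For this $\M$, (ii) holds vacuously and (iii) fails.
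\end{rema}

\section{Kernels of summability for $\omega(\M)\ge2$}\label{sectlarge}

Let $\omega\ge2$ and $e(z)=\tilde e(z^{1/s})/s$ as in Definition~\ref{defikernel}, and let $\tilde m(\lambda)=m(\lambda/s)$ and $\tilde E$ be the functions associated with $\tilde e$. Fix an integer $q\ge s$ and put
$$
\kappa=s/q,\qquad\bL=(L_n)_{n\in\N_0}=\M^{1/q},\qquad e_q(z)=q\,e(z^q).
$$
Then $\omega(\bL)=\omega/q<2$, and $e_q$ satisfies (K1) and (K2) for $\bL$, by Remark~\ref{remakernel}(i) and~\eqref{eqpowers}. Its moments are $m(n/q)=\tilde m(\kappa n)$, so its associated series is $E_q(z)=\sum_{n\ge0}z^n/\tilde m(\kappa n)$.

If $s$ is an integer we may take $q=s$, and the next lemma is not needed. In general, it is the part that we require of a statement made without proof in~\cite[Remark 3.5(iii)]{LMS}. It rests on an analogue of Hankel's formula for $1/\Gamma$, obtained by the computation used in~\cite{Balser,LMS} for the inversion formula.

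\begin{lemm}\label{lemmramif}
The function $e_q$ satisfies {\rm(K3)} and {\rm(K4$'$)} for $\bL$.
\end{lemm}

\begin{proof}
Given $\theta\in(\pi\omega/(2q),\pi)$, choose $\varphi\in(\pi\omega/(2s),\pi)$ with $\kappa\varphi<\theta$. Let $\Gamma_R$ come from infinity along $\arg w=-\varphi$, follow the circle $|w|=R$ counterclockwise, and leave along $\arg w=\varphi$. On these two rays $\tilde E$ is bounded and, by (K4), integrable at infinity with respect to $|dw/w|$. We claim that
\begin{equation}\label{eqHankel}
\frac1{\tilde m(\lambda)}=\frac1{2\pi i}\int_{\Gamma_R}\tilde E(w)\,w^{-\lambda-1}\,dw,\qquad\lambda>0.
\end{equation}
The right-hand side, $I$ say, is independent of $R$, so $t^\lambda I=\frac1{2\pi i}\int_{\Gamma_{1/2}}\tilde E(tw)w^{-\lambda-1}dw$ for $t>0$. Moreover,
$$
\int_0^\infty\tilde e(t)\,\tilde E(tw)\,\frac{dt}t=\frac1{1-w}
$$
holds for $|w|<1$ by termwise integration, and then in $S(\pi,2-\omega/s)$, where the integral is holomorphic by (K4$'$). For the same reasons $\int_0^\infty\tilde e(t)|\tilde E(tw)|\,dt/t$ is bounded on $\Gamma_{1/2}$. Fubini's theorem and the residue at $w=1$ now give~\eqref{eqHankel}:
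$$
\tilde m(\lambda)\,I=\frac1{2\pi i}\int_{\Gamma_{1/2}}\frac{w^{-\lambda-1}}{1-w}\,dw=1.
$$

Take $\lambda=\kappa n$ in~\eqref{eqHankel} and sum a geometric series. We find that $E_q$ is entire and that
$$
E_q(z)=\frac1{\tilde m(0)}+\frac1{2\pi i}\int_{\Gamma_R}\tilde E(w)\,\frac{z}{w^\kappa-z}\,\frac{dw}w,\qquad R=\max\{1,(2|z|)^{1/\kappa}\}.
$$
Here $|z/(w^\kappa-z)|\le1$. So, by (K3) for $\tilde e$ and~\eqref{eqpowers},
$$
|E_q(z)|\le C+\max_{|w|=R}|\tilde E(w)|\le CW(kR^s)\le CW(k|z|^q)\le CW_\bL(k|z|),
$$
which is (K3). If $\theta\le|\arg z|\le\pi$ and $|\arg w|\le\varphi$, the angle between $z$ and $w^\kappa$ is at least $\theta-\kappa\varphi>0$, so $|z/(w^\kappa-z)|\le C$. We may then replace $R$ by $1$, and (K4$'$) follows.
\end{proof}

\begin{prop}\label{proplarge}
The conclusions of Lemma~\ref{lemmmoments} and Proposition~\ref{propBorel} hold for every kernel $e$ when $\omega\ge2$.
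\end{prop}

\begin{proof}
By (lc) and (mg), $M_n\le L_{qn}\lesssim M_n$. Since $m(n)$ is the moment of order $qn$ of $e_q$, Lemma~\ref{lemmmoments} for $e_q$ shows that $(m(n))_{n\in\N_0}$ is equivalent to $\M$.

Let $f\sim_\M\hat f$ in $G(0,\gamma)$ with $\gamma>\omega$, and put $F(z)=f(z^q)$. For $n\in\N$ and $p=\lceil n/q\rceil$, the terms of $\hat f(z^q)$ of degree less than $n$ are the $a_jz^{qj}$ with $j<p$. On bounded proper subsectors,
$$
\Big|F(z)-\sum_{j<p}a_jz^{qj}\Big|\lesssim M_p|z|^{qp}\le L_{qp}|z|^{qp}\lesssim L_n|z|^n,
$$
by (mg) and $0\le qp-n<q$. So $F\sim_\bL\hat f(z^q)$ in a region $G(0,\gamma/q)$, and by Lemma~\ref{lemmramif} we may apply Proposition~\ref{propBorel} to $F$, $\bL$ and $e_q$. The formal Borel transform of $\hat f(z^q)$ for $e_q$ is $g(u^q)$, where $g=\hat T_e^-\hat f$. Hence $g(u^q)$ converges and extends to some $S_\alpha$ with $\bL$-growth. By~\eqref{eqpowers}, $g$ converges and extends to $S_{q\alpha}$ with $\M$-growth. Finally, for small $x>0$,
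\[
f(x^q)=F(x)=\int_0^\infty q\,e(t^q)\,g(x^qt^q)\,\frac{dt}t=T_eg(x^q).\qedhere
\]
\end{proof}

\end{document}
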